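\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{{\mathcal F}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Pow}{{\mathcal P}}
\newcommand{\QED}{\unskip\nobreak~\rule{6pt}{6pt}\par\medskip}
\newcommand{\Proof}{\noindent{\sc Proof}: }
\newcommand{\Definition}{\medskip\noindent{\sc Definition} }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\begin{center}
{\bf\LARGE A short proof of Bartoszy\'nski's\\[4pt]
characterization of measurable filters}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
Bartoszy\'nski's characterization of measurable filters on $\omega$ is
derived, for all the product measures he considers, from a single open
set of measure less than $1$ containing the filter. Neither the zero--one
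law nor any description of null sets is needed.
\end{abstract}

This note gives a short proof of Bartoszy\'nski's theorem that a filter on
$\omega$ is measurable exactly when all its members pass infinitely many
of a sequence of independent finite tests with summable probabilities.
Section 1 contains the definitions and an account of earlier work.
Section 2 contains the theorem and its proof.

Subsets of $\omega$ are regarded as points of $2^\omega$, and
$n=\{0,\dots,n-1\}$. Every filter is proper and contains the cofinite
sets. A set $A\subseteq 2^\omega$ {\em depends on} $I\subseteq\omega$ if
$X\cap I$ determines whether $X\in A$. The symbol $\exists^\infty n$ is
read ``there are infinitely many $n$''. From measure theory we use outer
regularity, Fubini's theorem and the easy half of the Borel--Cantelli
lemma.

\section{Introduction}

We begin with the measures and with the one thing we need to know about a
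measurable filter.

\Definition
Fix numbers $p_n\in(0,\frac12]$ for $n\in\omega$. Let $\mu=\mu_{\hat p}$
be the completed product measure on $2^\omega$ under which the events
$\{X: n\in X\}$ are independent and have probabilities $p_n$. The words
``measurable'' and ``null'' refer to $\mu$. Lebesgue measure is the case
where every $p_n$ is $\frac12$.

\begin{lemma}\label{half}
If $\F$ is a measurable filter, then $\mu(\F)\leq\frac12$.
\end{lemma}
\Proof
Let $u_0,u_1,\dots$ be independent and uniformly distributed in $[0,1]$.
The random sets $\{n:u_n<p_n\}$ and $\{n:u_n>1-p_n\}$ both have
distribution $\mu$. They are disjoint, so at most one of them is in
$\F$.\QED

\Definition
A set $H\subseteq2^\omega$ is {\em small} if there are a partition of
$\omega$ into finite intervals $I_1,I_2,\dots$ and families
$J_n\subseteq\Pow(I_n)$ such that
$$\sum_n\mu(\{X:X\cap I_n\in J_n\})<\infty
\quad\hbox{and}\quad
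\forall X\in H\ \exists^\infty n\ \ X\cap I_n\in J_n .$$

Small sets are null. For Lebesgue measure, Bartoszy\'nski \cite{B1} showed
that two small sets always suffice to cover a null set, while one may not;
see also \cite{BS}. In \cite{B2} he proved that one suffices for a
measurable filter, for every measure $\mu_{\hat p}$. His proof first shows
that the filter is null (Sierpi\'nski's theorem, in the Lebesgue case) and
covers it by an upper limit of basic sets with summable measures. This
cover is turned into two small sets with interlaced partitions. A third
small set is formed from their large sections, and a fourth from the
sections through a member of the filter, taken along a subsequence. A
further argument makes the tests monotone.

Several ideas below come from these papers. Cutting a cover along rapidly
growing intervals and forgetting the distant coordinates is from
\cite{B1}. Discarding large sections, splicing two members of the filter,
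and passing to the upward closed part of a test are from \cite{B2}.

The saving comes from aiming at less. We cover the filter just {\em once}
by tests of total measure less than $1$. For this it is enough to have one
open set of measure less than $1$ around the filter. So we need not know
that the filter is null, we build no intermediate small sets, and we can
choose the intervals by continuity of measure, without an estimate. The
quantifier $\exists^\infty$ enters only in the last step, where the
argument that makes the tests monotone supplies it as well.

The closest later work is Talagrand's streamlined proof \cite{T} for
Lebesgue-measurable filters. I have been able to consult only its
abstract. The comparison above is therefore with \cite{B2}, and I claim no
priority for any shortcut, such as splicing along alternate intervals,
that may also occur in \cite{T}. No result of the papers cited is used in
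the proof.

\section{Measurable filters}

The following statement comprises both forms of the characterization,
Theorems 2.1 and 2.3 in the arXiv version of \cite{B2}.

\begin{theorem}[Bartoszy\'nski]\label{main}
These three properties of a filter $\F$ on $\omega$ are equivalent:
\begin{enumerate}
\item $\F$ is measurable;
\item $\F$ is small;
\item there is a sequence $\A_1,\A_2,\dots$ such that
\begin{enumerate}
\item each $\A_n$ is a finite family of finite subsets of $\omega$,
\item the sets $\bigcup\A_n$ are pairwise disjoint,
\item $\sum_n\mu(\{X:\exists a\in\A_n\ a\subseteq X\})<\infty$,
\item $\forall X\in\F\ \exists^\infty n\ \exists a\in\A_n\ a\subseteq X$.
\end{enumerate}
\end{enumerate}
\end{theorem}
\Proof
By the Borel--Cantelli lemma, each of (2) and (3) makes $\F$ null, and so
implies (1).

Assume (1). By Lemma \ref{half} there is an open set $G\supseteq\F$ with
$\mu(G)<1$. Choose positive numbers $\varepsilon_1,\varepsilon_2,\dots$
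with $\mu(G)\leq\varepsilon_1^2$ and $\sum_k\varepsilon_k<1$.

\begin{claim}\label{once}
There are a partition of $\omega$ into finite intervals $I_1,I_2,\dots$
and sets $D_1,D_2,\dots$ covering $\F$ such that each $D_k$ depends on a
single one of these intervals and $\mu(D_k)\leq\varepsilon_k$.
\end{claim}
\Proof
Let $G_m$ be the largest subset of $G$ that depends on $m$. These sets
increase from $G_0=\emptyset$ to $G$. For $A\subseteq2^\omega$, let
$A^{(n)}$ consist of all $X$ that agree on $[n,\infty)$ with some member
of $A$. A point has only finitely many modifications below $n$, so for
fixed $n$ the Borel sets $(G\setminus G_m)^{(n)}$ decrease to $\emptyset$
as $m\to\infty$. Hence we can choose $0=n_0=n_1<n_2<n_3<\cdots$ with
$$\mu\bigl((G\setminus G_{n_k})^{(n_{k-1})}\bigr)\leq\varepsilon_k^2
\qquad(k\geq1);$$
for $k=1$ this is the inequality $\mu(G)\leq\varepsilon_1^2$. Put
$I_k=[n_k,n_{k+1})$, so that $I_0$ is empty and $I_1,I_2,\dots$ partition
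$\omega$. The sets
$$C_k=(G_{n_{k+1}}\setminus G_{n_k})^{(n_{k-1})}\qquad(k\geq1)$$
cover $G$. Each $C_k$ depends on $I_{k-1}\cup I_k$ and has measure at most
$\varepsilon_k^2$.

Let $X*Y$ be the set that agrees with $X$ on the intervals of even index
and with $Y$ on those of odd index. Put
$$C_k(X)=\{Y:X*Y\in C_k\},\qquad
B_k=\{X:\mu(C_k(X))>\varepsilon_k\}.$$
Of the two intervals $I_{k-1}$ and $I_k$, the set $C_k(X)$ depends on the
one with odd index, and $B_k$ on the one with even index. The map $*$
carries $\mu\times\mu$ to $\mu$, so
$$\varepsilon_k\,\mu(B_k)\leq\int\mu(C_k(X))\,d\mu(X)
=\mu(C_k)\leq\varepsilon_k^2 .$$

If the sets $B_k$ cover $\F$, take $D_k=B_k$. If not, pick
$X\in\F\setminus\bigcup_kB_k$ and take $D_k=C_k(X)$, which has measure at
most $\varepsilon_k$. These sets cover $\F$: for $Y\in\F$ the set $X*Y$
contains $X\cap Y$, hence belongs to $\F$, and hence to some $C_k$.\QED

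Assign each $D_k$ to one interval $I_n$, $n\geq1$, on which it depends.
Write the union of the sets assigned to $I_n$ as $\{X:X\cap I_n\in J_n\}$,
where $J_n\subseteq\Pow(I_n)$. The measures of these unions add up to less
than $1$. In particular, no $J_n$ is all of $\Pow(I_n)$. Let
$$\A_n=\{a\subseteq I_n:\hbox{ every $b$ with
$a\subseteq b\subseteq I_n$ is in $J_n$}\}.$$
Then $\A_n\subseteq J_n$, and $X$ contains a member of $\A_n$ if and only
if $X\cap I_n\in\A_n$. This gives (a), (b) and (c).

Suppose that some $X\in\F$ has $X\cap I_n\notin\A_n$ for all $n\geq N$.
For every $n\geq1$ choose $b_n\in\Pow(I_n)\setminus J_n$, with
$b_n\supseteq X\cap I_n$ when $n\geq N$. The set $\bigcup_nb_n$ contains
all but finitely many elements of $X$, so it is in $\F$. But it lies in no
$D_k$, contrary to Claim \ref{once}. Therefore
$$\forall X\in\F\ \exists^\infty n\ \ X\cap I_n\in\A_n .$$
This proves (d), and it shows that the intervals $I_n$ and the families
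$\A_n$ also witness (2).\QED

The restriction $p_n\in(0,\frac12]$ and the measurability of $\F$ served
only to produce $G$. The same argument therefore proves the following,
which includes the zero--one law for filters.

\begin{corollary}
Let $\mu$ be the product measure given by arbitrary numbers
$p_n\in[0,1]$. Every filter of outer measure less than $1$ has properties
{\rm(2)} and {\rm(3)} of Theorem \ref{main}, and in particular is
null.\QED
\end{corollary}

\end{document}
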